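\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\newtheorem{set-up}[thm]{Set-up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Fdiv}{Fdiv}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
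\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{On the stratifying site of a singular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the infinitesimal and stratifying sites of a morphism of finite type over a Noetherian base. We show that they have the same coherent crystals, with the same cohomology, exactly when the induced maps of local rings are pure. This covers all varieties in any characteristic, all flat morphisms, and all open morphisms to a regular scheme. We also give a necessary and sufficient condition in the case of quasi-coherent crystals. It holds for $F$-pure varieties, and it fails for some varieties in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to decide when a module with stratification on a singular scheme is the same thing as a crystal, and when the two have the same cohomology. As far as we know, this has been treated only for smooth morphisms and in characteristic zero.

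Grothendieck attached two sites to a morphism $X\rightarrow S$ in \cite{Gro68}. The infinitesimal site consists of all nilpotent thickenings of open subsets of $X$, and the stratifying site of those that locally retract onto $X$. He conjectured that the former computes the singular cohomology of any complex variety \cite[Conj.~4.2]{Gro68}. Deligne proved this in unpublished work, and a proof based on Hartshorne's theory \cite{Har75} is given by Liu \cite{Liu26}. The advantage of the stratifying site is that it can be described without embedding $X$ into a smooth scheme. Its crystals are the $\calO_X$-modules with stratification, and the cohomology of its structure sheaf is computed by the completed Amitsur complex
\begin{equation}\label{eq:Amitsur}
\calO_X\rightarrow \widehat{\calO}_{X\times_SX}\rightarrow \widehat{\calO}_{X\times_SX\times_SX}\rightarrow\cdots,
\end{equation}
where the completions are taken along the diagonal.

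The two sites agree when $X$ is smooth over $S$, but they differ as soon as $X$ is singular. Nevertheless, Bhatt \cite{Bha12} showed that \eqref{eq:Amitsur} computes Hartshorne's de Rham cohomology for every variety in characteristic zero. This raises the question of what happens in positive and mixed characteristic, in families, and with coefficients. We answer it over any locally Noetherian base.

Here is our setting. Let $S$ be a locally Noetherian scheme and $f\colon X\rightarrow S$ a morphism locally of finite type. Write $j^{-1}$ for the restriction of sheaves from the infinitesimal site $\Inf(X/S)$ to the stratifying site $\Strat(X/S)$ (Definition~\ref{def:sites}). A ring map $R\rightarrow A$ is \emph{pure} if $N\rightarrow N\otimes_RA$ is injective for every $R$-module $N$. We call $f$ \emph{locally pure} if $\calO_{S,f(x)}\rightarrow\calO_{X,x}$ is pure for every $x\in X$.

\begin{thm}\label{thm:main}
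The following conditions are equivalent.
\begin{enumerate}
\item (Purity) The morphism $f$ is locally pure.
\item (Cohomology) For every open $U\subset X$ and every coherent crystal $\calE$ on $\Inf(U/S)$, the map
\[
R\Gamma(\Inf(U/S),\calE)\rightarrow R\Gamma(\Strat(U/S),j^{-1}\calE)
\]
is a quasi-isomorphism.
\item (Crystals) For every open $U\subset X$, the functor $j^{-1}$ is an equivalence from the coherent crystals on $\Inf(U/S)$ to the coherent $\calO_U$-modules with stratification relative to $S$.
\end{enumerate}
They hold if $f$ is flat, and in particular if $S$ is the spectrum of a field. When $S$ is regular, they hold if and only if $f$ is open.
\end{thm}

\begin{rem}\hfill
\begin{enumerate}
\item For smooth $f$, the two topoi are equivalent; see \cite[Prop.~III.1.2.3]{Ber74} and \cite[\S~2.2]{Liu26}.
\item Over a field of characteristic zero, Theorem~\ref{thm:main}(2) for the structure sheaf amounts to Bhatt's theorem quoted above, which is the closest earlier result. Over such a field, Gaitsgory and Rozenblyum \cite{GR14} also describe derived categories of crystals by descent along the formal neighborhoods of the diagonals. Our contribution is the case of an arbitrary base together with the necessity of purity.
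\item Pure ring maps satisfy effective descent for modules, by work of Olivier, Joyal--Tierney, and Mesablishvili; see \cite[08WE]{Stacks}. This does not directly apply here, because a stratification is a descent datum only on a formal neighborhood of the diagonal. The difference is real: the quasi-coherent analogue of Theorem~\ref{thm:main} is false even over a field.
\item The last assertion of the theorem uses the direct summand theorem of Hochster and Andr\'e \cite{Hoc73,And18}. Nothing else in the article depends on it.
\end{enumerate}
\end{rem}

We now sketch the proof. Suppose that $f$ comes from a ring map $R\rightarrow A$, and let $C$ be a nilpotent thickening of $A$. The infinitesimal neighborhoods $B_n$ of $A$ in $C\otimes_RA$ are finite $C$-algebras and belong to the stratifying site, so the task is to descend along the tower $\{C\rightarrow B_n\}_n$. It can happen that no single map $C\rightarrow B_n$ is pure. However, if $f$ is locally pure, then any given coherent functor in the sense of Auslander turns $C\rightarrow B_n$ into an injection for $n\gg0$ (Proposition~\ref{prop:detection}). This suffices to descend a stratified module to a tower of finite $C$-modules. We then use Chevalley's lemma and a finiteness statement for associated primes to see that the tower is essentially constant.

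For quasi-coherent crystals the answer depends on the singularities of $X$, and it is expressed by differential operators.

\begin{thm}\label{thm:qcoh}
Let $R$ be a Noetherian ring, $P$ a polynomial $R$-algebra in finitely many variables, and $\fa\subset P$ an ideal. Put $S=\Spec R$ and $X=\Spec P/\fa$. The following conditions are equivalent.
\begin{enumerate}
\item For every $n\geq1$, there is an $R$-linear differential operator $\delta\colon P\rightarrow P$ with $\delta(1)\equiv1\pmod{\fa^n}$ and $\delta(\fa)\subset\fa^n$.
\item The map $R\Gamma(\Inf(X/S),\calE)\rightarrow R\Gamma(\Strat(X/S),j^{-1}\calE)$ is a quasi-isomorphism for every quasi-coherent crystal $\calE$.
\item The functor $j^{-1}$ is an equivalence from the quasi-coherent crystals on $\Inf(X/S)$ to the quasi-coherent $\calO_X$-modules with stratification.
\end{enumerate}
\end{thm}

These conditions hold for $F$-pure varieties over a perfect field (Corollary~\ref{cor:Fpure}). They fail for the three-dimensional ordinary double point in characteristic zero, and for the cone over a smooth plane quartic in every characteristic (Examples~\ref{eg:node} and \ref{eg:cone}).

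In \S~\ref{sec:sites}, we recall the two sites and reduce both theorems to a descent problem. The necessary commutative algebra is prepared in \S~\ref{sec:pure} and \S~\ref{sec:functors}. Theorem~\ref{thm:main} is proved in \S~\ref{sec:coherent} and Theorem~\ref{thm:qcoh} in \S~\ref{sec:qcoh}. In \S~\ref{sec:Frobenius}, we extend Katz's description of stratified bundles to singular varieties and show that Theorem~\ref{thm:main} has no analogue for PD-thickenings.

\medskip
\noindent
\textbf{Conventions}.
A \emph{tower} is an inverse system indexed by the positive integers. It is \emph{pro-zero} if every term receives the zero map from some later term. A levelwise map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. Equivalently, it is an isomorphism of pro-objects, so this property is preserved by any functor. Differential operators are those of Grothendieck.

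\section{Infinitesimal and stratifying sites}\label{sec:sites}

\begin{defn}\label{def:sites}
An object of $\Inf(X/S)$ is a pair $(U,T)$ consisting of an open $U\subset X$ and a closed $S$-immersion $U\hookrightarrow T$ defined by a nilpotent ideal. The coverings are given by the Zariski coverings of $T$. The site $\Strat(X/S)$ is the full subcategory of those $(U,T)$ for which $U\rightarrow X$ extends, locally on $T$, to an $S$-morphism $T\rightarrow X$.

A sheaf $\calE$ on either site is a collection of Zariski sheaves $\calE_T$ with transition maps. A module $\calE$ over the structure sheaf is a \emph{quasi-coherent crystal} if each $\calE_T$ is quasi-coherent and $g^\ast\calE_T\rightarrow\calE_{T'}$ is an isomorphism for each $g\colon (U',T')\rightarrow(U,T)$. It is a \emph{coherent crystal} if moreover each $\calE_T$ is of finite presentation.
\end{defn}

The restriction $j^{-1}$ is the inverse image functor of a morphism of topoi \cite[III.1.2]{Ber74}. Evaluation at $(X,X)$ identifies the quasi-coherent (resp.~coherent) crystals on $\Strat(X/S)$ with the quasi-coherent (resp.~coherent) $\calO_X$-modules with stratification \cite[\S~4]{Gro68}.

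\begin{set-up}\label{set-up:affine}
Let $R$ be a Noetherian ring and $A=P/\fa$, where $P$ is a polynomial $R$-algebra in finitely many variables. Put $S=\Spec R$ and $X=\Spec A$. By a \emph{thickening} we mean an $R$-algebra $C$ of finite type with a surjection $C\rightarrow A$ of $R$-algebras whose kernel is nilpotent. We call it \emph{split} if this surjection has an $R$-algebra section. Thickenings are objects of $\Inf(X/S)$, and split thickenings are objects of $\Strat(X/S)$.
\end{set-up}

Let $Q$ be an $R$-algebra of finite type with a surjection $Q\rightarrow A$, and let $I_Q$ be the kernel. Let $h_Q$ be the sheaf on $\Inf(X/S)$ whose sections over $(U,T)$ are the $S$-morphisms $T\rightarrow\Spec Q$ extending $U\rightarrow\Spec Q$. Then
\[
h_Q=\varinjlim_n h_{Q/I_Q^n}\quad\text{and}\quad h_Q\times h_{Q'}=h_{Q\otimes_RQ'},
\]
and $h_C$ is representable when $C$ is a thickening. The sheaf $h_P$ covers the final sheaf on $\Inf(X/S)$ because $P$ is a polynomial algebra. The sheaf $j^{-1}h_A$ covers the final sheaf on $\Strat(X/S)$ by definition.

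\begin{lem}\label{lem:basic}
Keep Set-up~\ref{set-up:affine}.
\begin{enumerate}
\item A quasi-coherent (resp.~coherent) crystal on $\Inf(X/S)$ is the same as a functorial family of modules (resp.~finite modules) $\calE(C)$ over the thickenings $C$ that is compatible with base change. The same holds for $\Strat(X/S)$ and split thickenings.
\item For a quasi-coherent crystal $\calE$ on $\Inf(X/S)$, we have $R\Gamma(h_Q,\calE)=\varprojlim_n\calE(Q/I_Q^n)$. The same holds for $j^{-1}h_Q$ on $\Strat(X/S)$ if $Q\rightarrow A$ has an $R$-algebra section.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $Q=P$ in the first case and $Q=A$ in the second. The sheaf $h_Q$ has sections locally on every object of the site, and it has a section over every thickening (resp.~split thickening). Hence both categories in question are equivalent to the category of compatible families of modules on the infinitesimal neighborhoods of $A$ in the cosimplicial ring $Q^{\otimes_R(\bullet+1)}$.

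(2) We have $R\Gamma(h_Q,\calE)=R\varprojlim_nR\Gamma(h_{Q/I_Q^n},\calE)$. The $n$th term is the Zariski cohomology of a quasi-coherent sheaf on an affine scheme, so it equals $\calE(Q/I_Q^n)$. The transition maps are surjective because $\calE$ is a crystal.
\end{proof}

\begin{construction}\label{construction:Bn}
Let $C$ be a thickening. Put
\[
B\coloneqq C\otimes_RA,\quad J\coloneqq\Ker(B\rightarrow A),\quad B_n\coloneqq B/J^n,\quad B_n^\nu\coloneqq B_n^{\otimes_C(\nu+1)}.
\]
Each $J^n/J^{n+1}$ is a finite $A$-module, so $B_n$ is a finite $C$-algebra. Since $A\otimes_CA=A$, any nonempty tensor product over $C$ of finitely many $B_n$'s is a split thickening. For fixed $\nu$, the kernels of $C\otimes_RA^{\otimes_R(\nu+1)}\rightarrow B_n^\nu$ are cofinal with the powers of the kernel of the map to $A$.

For a quasi-coherent crystal $\calM$ on $\Strat(X/S)$, put
\[
M_n\coloneqq\calM(B_n)\quad\text{and}\quad M_n^\bullet\coloneqq\calM(B_n^\bullet).
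\]
We regard the cosimplicial module $M_n^\bullet$ as a complex of $C$-modules.
\end{construction}

\begin{lem}\label{lem:Cech}
Keep the notation of Construction~\ref{construction:Bn}.
\begin{enumerate}
\item We have $R\Gamma(j^{-1}h_C,\calM)=\varprojlim_nM_n^\bullet$.
\item Let $m\leq n$ and let $Y$ be a $B_m$-module. Then $H^i(Y\otimes_CM_n^\bullet)=0$ for $i>0$, and $M_n\rightarrow M_m$ induces an isomorphism $H^0(Y\otimes_CM_n^\bullet)\cong Y\otimes_{B_m}M_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{lem:basic}(2) to the terms of the \v{C}ech nerve of the covering $j^{-1}(h_C\times h_A)\rightarrow j^{-1}h_C$. For (2), the crystal property gives
\[
B_m\otimes_CM_n^\bullet=\calM(B_m\otimes_CB_n^\bullet)=M_m\otimes_CB_n^\bullet.
\]
So $Y\otimes_CM_n^\bullet$ is the Amitsur complex of the $B_m$-module $Y\otimes_{B_m}M_m$ for the ring map $B_m\rightarrow B_m\otimes_CB_n$. The projection $B_n\rightarrow B_m$ defines a retraction of this ring map, and hence a contraction of the augmented complex.
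\end{proof}

The next proposition has two versions. In the first, ``module'' and ``crystal'' mean arbitrary module and quasi-coherent crystal. In the second, they mean finite module and coherent crystal.

\begin{prop}\label{prop:criterion}
Keep Set-up~\ref{set-up:affine}, and assume the following for every thickening $C$.
\begin{enumerate}
\item[(a)] A map of $C$-modules is an isomorphism if it becomes one after applying $B_n\otimes_C-$ for every $n$.
\item[(b)] For every crystal $\calM$ on $\Strat(X/S)$, the tower $\{H^i(M_n^\bullet)\}_n$ is pro-zero for $i>0$, and there is a pro-isomorphism $N\rightarrow\{H^0(M_n^\bullet)\}_n$ from a $C$-module $N$ that induces isomorphisms $B_n\otimes_CN\cong M_n$.
\end{enumerate}
Then $j^{-1}$ is an equivalence between the categories of crystals on the two sites, and $R\Gamma(\Inf(X/S),\calE)\cong R\Gamma(\Strat(X/S),j^{-1}\calE)$ for every crystal $\calE$.
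\end{prop}

\begin{proof}
The module in (b) is $N(C)\coloneqq\varprojlim_nH^0(M_n^\bullet)$, which is functorial in $C$ and $\calM$. For a map of thickenings $C\rightarrow C'$, the map $C'\otimes_CN(C)\rightarrow N(C')$ is an isomorphism by (a), since both sides become $\calM(B_n')$ over the ring $B_n'$ attached to $C'$. By Lemma~\ref{lem:basic}(1), the modules $N(C)$ form a crystal on $\Inf(X/S)$. Again by (a), the map $\calM(C)\rightarrow N(C)$ is an isomorphism when $C$ is split, and the map $\calE(C)\rightarrow N(C)$ is an isomorphism for every $C$ when $\calM=j^{-1}\calE$. We have thus constructed a quasi-inverse to $j^{-1}$.

Let $\calM=j^{-1}\calE$. The tower $\{M_n^\bullet\}_n$ has surjective transition maps, so (b) and Lemma~\ref{lem:Cech}(1) show that
\[
R\Gamma(h_C,\calE)=\calE(C)\rightarrow R\Gamma(j^{-1}h_C,j^{-1}\calE)
\]
is a quasi-isomorphism. Taking derived limits, we may replace $h_C$ with any $h_Q$, and in particular with any term of the \v{C}ech nerve of $h_P$. Since $h_P$ and $j^{-1}h_P$ cover the respective final sheaves, the \v{C}ech spectral sequences give the last assertion.
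\end{proof}

\section{Locally pure morphisms}\label{sec:pure}

A flat local map is faithfully flat, so flat morphisms are locally pure. A non-flat example is the quotient map $\mathbf{A}^2\rightarrow\mathbf{A}^2/\{\pm1\}$ over a field of characteristic different from $2$.

For a prime $\fp$ of a Noetherian ring, let $E(\fp)$ denote the injective hull of the residue field $\kappa(\fp)$.

\begin{lem}\label{lem:socle}
Let $R\rightarrow A$ be a ring map with $R$ Noetherian. For $\fp\in\Spec R$, consider the ideal
\[
Z(\fp)\coloneqq\Ker\bigl(\kappa(\fp)\otimes_RA\rightarrow E(\fp)\otimes_RA\bigr)
\]
of the fiber ring. If $\fq\in\Spec A$ lies over $\fp$, then $R_\fp\rightarrow A_\fq$ is pure if and only if $Z(\fp)$ is contained in the prime of the fiber ring defined by $\fq$. Hence $R\rightarrow A$ is locally pure if and only if every $Z(\fp)$ is a nil ideal, and it suffices to test purity at the generic points of the fibers.
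\end{lem}

\begin{proof}
The condition on $Z(\fp)$ says that the socle $\kappa(\fp)$ of $E(\fp)$ has nonzero image in $E(\fp)\otimes_RA_\fq$, that is, that $E(\fp)\rightarrow E(\fp)\otimes_RA_\fq$ is injective. This follows from purity. Conversely, assume the injectivity. Applying $\Hom_{R_\fp}(-,E(\fp))$ shows that evaluation at $1$ is a surjection $\Hom_{R_\fp}(A_\fq,\widehat{R_\fp})\rightarrow\widehat{R_\fp}$. So the pure map $R_\fp\rightarrow\widehat{R_\fp}$ factors $R_\fp$-linearly through $A_\fq$, and $R_\fp\rightarrow A_\fq$ is pure.
\end{proof}

\begin{lem}\label{lem:base change}
Let $R\rightarrow C$ be a map of Noetherian rings. If $R\rightarrow A$ is locally pure, then so is $C\rightarrow C\otimes_RA$.
\end{lem}

\begin{proof}
Let $\fr\in\Spec C$ lie over $\fp$, and choose a basis $(e_i)$ of $\kappa(\fr)$ over $\kappa(\fp)$. Write an element of $Z(\fr)\subset\kappa(\fr)\otimes_RA$ as $\sum_ie_i\otimes a_i$ with $a_i\in\kappa(\fp)\otimes_RA$. Since $E(\fp)$ is an injective $R$-module, the $i$th coordinate $\kappa(\fr)\rightarrow\kappa(\fp)$ extends to an $R$-linear map $E(\fr)\rightarrow E(\fp)$. It follows that $a_i\in Z(\fp)$. So every $a_i$ is nilpotent, and $Z(\fr)$ is a nil ideal.
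\end{proof}

\begin{prop}\label{prop:regular base}
Let $f\colon X\rightarrow S$ be locally of finite type with $S$ regular. Then $f$ is locally pure if and only if it is open.
\end{prop}

\begin{proof}
The morphism $f$ is open if and only if generizations lift along it. A pure ring map is surjective on spectra, so a locally pure $f$ is open.

For the converse, we use the monomial theorem: if $x_1,\ldots,x_d$ is a system of parameters of a Noetherian local ring, then
\[
(x_1\cdots x_d)^t\notin(x_1^{t+1},\ldots,x_d^{t+1})\quad\text{for every }t\geq0.
\]
This is equivalent to the direct summand theorem \cite{Hoc73}, which holds in all characteristics \cite{And18}. Assume that $f$ is open. Working on affine opens, let $\fq$ be a generic point of the fiber over $\fp$, and let $x_1,\ldots,x_d$ be a regular system of parameters of $R_\fp$. These elements generate an ideal of definition of $A_\fq$, and $\dim A_\fq\geq d$ because generizations lift. So they form a system of parameters of $A_\fq$. Now $E(\fp)=\varinjlim_tR_\fp/(x_1^{t+1},\ldots,x_d^{t+1})$, with transition maps given by multiplication by $x_1\cdots x_d$, and the socle is generated by the class of $(x_1\cdots x_d)^t$. By the monomial theorem, this class is nonzero in $E(\fp)\otimes_RA_\fq$. We conclude by Lemma~\ref{lem:socle}.
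\end{proof}

\section{Coherent functors}\label{sec:functors}

\begin{lem}\label{lem:eventual injectivity}
Let $C\rightarrow B$ be a locally pure map of Noetherian rings, and let $J\subset B$ be an ideal such that $\Spec B/J\rightarrow\Spec C$ is surjective. For every finite $C$-module $N$, the map $N\rightarrow(B/J^n)\otimes_CN$ is injective for $n\gg0$.
\end{lem}

\begin{proof}
The kernels $K_n$ decrease, and $\Ass K_n$ is contained in the finite set $\Ass N$. Take $\fp\in\Ass N$ and a prime $\fq\supset J$ over $\fp$. The map $N_\fp\rightarrow B_\fq\otimes_CN$ is injective, and its target is $J$-adically separated by Krull's intersection theorem. Hence $\bigcap_n(K_n)_\fp=0$. The socle of $N_\fp$ has finite length, so it meets $(K_n)_\fp$ trivially for $n\gg0$. This means that $\fp\notin\Ass K_n$. Thus $\Ass K_n$ is empty for $n\gg0$.
\end{proof}

Let $C$ be a Noetherian ring. A $C$-linear endofunctor of the category of finite $C$-modules is \emph{coherent} if it is the cokernel of the map $\Hom_C(N',-)\rightarrow\Hom_C(N,-)$ induced by a map $N\rightarrow N'$ of finite modules. Kernels and cokernels of maps between coherent functors are coherent \cite{Aus66}, \cite[Thm.~1.1]{Har98}. In particular, $Y\mapsto H^i(Y\otimes_CK^\bullet)$ is coherent for any complex $K^\bullet$ of finite $C$-modules. We include a proof of the following known fact.

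\begin{lem}\label{lem:embedding}
Every coherent functor embeds into $-\otimes_CG$ for some finite $C$-module $G$.
\end{lem}

\begin{proof}
Let the functor be defined by $g\colon N\rightarrow N'$. Choose $r$ generators of $N$ and a presentation of $N'$ with $s$ generators and $t$ relations. Then $\Hom(N,Y)\subset Y^r$, and $\Hom(N',Y)$ is the kernel of a matrix $\beta\colon Y^s\rightarrow Y^t$. The map induced by $g$ is the restriction of a matrix $\alpha\colon Y^s\rightarrow Y^r$. Both matrices have entries in $C$ and are independent of $Y$. An element $y\in\Hom(N,Y)$ comes from $\Hom(N',Y)$ if and only if $(y,0)$ lies in the image of $(\alpha,\beta)\colon Y^s\rightarrow Y^{r+t}$. So we may take $G=\Coker((\alpha,\beta)\colon C^s\rightarrow C^{r+t})$.
\end{proof}

\begin{prop}\label{prop:detection}
In Construction~\ref{construction:Bn}, assume that $R\rightarrow A$ is locally pure.
\begin{enumerate}
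\item For every coherent functor $\Psi$, the map $\Psi(C)\rightarrow\Psi(B_m)$ is injective for $m\gg0$.
\item Let $\{\Psi_n\}_n$ be a tower of coherent functors such that $\Psi_n(B_m)=0$ whenever $m\leq n$. Then $\{\Psi_n(C)\}_n$ is pro-zero.
\end{enumerate}
\end{prop}

\begin{proof}
The map $C\rightarrow B$ is locally pure by Lemma~\ref{lem:base change}, and $\Spec B/J\rightarrow\Spec C$ is bijective. So (1) follows from Lemmas~\ref{lem:eventual injectivity} and \ref{lem:embedding}. For (2), fix $n$ and choose $m\geq n$ such that $\Psi_n(C)\rightarrow\Psi_n(B_m)$ is injective. The composite $\Psi_m(C)\rightarrow\Psi_n(C)\rightarrow\Psi_n(B_m)$ factors through $\Psi_m(B_m)=0$, so its first arrow is zero.
\end{proof}

\section{Comparison for coherent crystals}\label{sec:coherent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Crystals glue in the Zariski topology, and the map in (2) is obtained by taking global sections of a map between the derived direct images on the Zariski site. So we may work in Set-up~\ref{set-up:affine} and verify the hypotheses of Proposition~\ref{prop:criterion} for finite modules. A map as in (a) is surjective because $B_1=A$ is a quotient of $C$ by a nilpotent ideal, and it is injective by Lemmas~\ref{lem:base change} and \ref{lem:eventual injectivity}. Hypothesis (b) is Proposition~\ref{prop:descent} below. This proves (2) and (3).

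Assume next that (1) fails at $x\in X$. Purity can be tested on finite modules. So there are affine open neighborhoods $U=\Spec A$ of $x$ and $\Spec R\supset f(U)$ of $f(x)$, a finite $R$-module $N$, and an element $v\in N$ that is nonzero in $N_{f(x)}$ but zero in $N\otimes_RA$. Consider the coherent crystal $\calE$ on $\Inf(U/S)$ given by $\calE_T=N\otimes_R\calO_T$, and its global section $s=v\otimes1$. The section $j^{-1}s$ vanishes, since every object of $\Strat(U/S)$ locally maps to $(U,U)$. Write $A=P/\fa$ as in Set-up~\ref{set-up:affine}, and let $\fq\subset P$ be the prime corresponding to $x$. As $R_{f(x)}\rightarrow P_\fq$ is faithfully flat, $v\otimes1$ is nonzero in $N\otimes_RP_\fq$. By Krull's intersection theorem, it is nonzero in $N\otimes_RP/\fa^n$ for some $n$. So $s\neq0$. Hence the map in (2) is not injective on $H^0$, and the functor in (3) is not faithful.

The remaining assertions were shown in \S~\ref{sec:pure}.
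\end{proof}

\begin{prop}\label{prop:descent}
In Construction~\ref{construction:Bn}, assume that $R\rightarrow A$ is locally pure and $\calM$ is coherent. Then $\{H^i(M_n^\bullet)\}_n$ is pro-zero for $i>0$. Moreover, there is a pro-isomorphism $N\rightarrow\{H^0(M_n^\bullet)\}_n$ from a finite $C$-module $N$ that induces isomorphisms $B_n\otimes_CN\cong M_n$.
\end{prop}

We spend the remainder of the section on this proposition. Each $M_n^\bullet$ is a complex of finite $C$-modules. By Lemma~\ref{lem:Cech}(2), Proposition~\ref{prop:detection}(2) applies to the functors $Y\mapsto H^i(Y\otimes_CM_n^\bullet)$ for $i>0$, which gives the first assertion. For the second, put
\[
N_n\coloneqq H^0(M_n^\bullet)\subset M_n\quad\text{and}\quad I\coloneqq\Ker(C\rightarrow A).
\]

\begin{lem}\label{lem:pro-descent}
For each $m$, the map $\{B_m\otimes_CN_n\}_{n\geq m}\rightarrow M_m$ is a pro-isomorphism.
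\end{lem}

\begin{proof}
Let $G$ be a finite $C$-module. The natural map
\[
G\otimes_CH^0(Y\otimes_CM_n^\bullet)\rightarrow H^0(G\otimes_CY\otimes_CM_n^\bullet)
\]
is a map of coherent functors of $Y$. By Lemma~\ref{lem:Cech}(2), it is an isomorphism for $Y=B_l$ with $l\leq n$. Applying Proposition~\ref{prop:detection}(2) to its kernel and cokernel, we see that $\{G\otimes_CN_n\}_n\rightarrow\{H^0(G\otimes_CM_n^\bullet)\}_n$ is a pro-isomorphism. Now take $G=B_m$ and use Lemma~\ref{lem:Cech}(2) once more.
\end{proof}

\begin{lem}\label{lem:generators}
There are a finite free $C$-module $F$ and compatible maps $F\rightarrow N_n$ whose kernels $L_n$ satisfy the following properties.
\begin{enumerate}
\item The map $\{F/L_n\}_n\rightarrow\{N_n\}_n$ is a pro-isomorphism.
\item The map $B_m\otimes_CF/L_n\rightarrow M_m$ is an isomorphism for all $n\geq m$. In particular, the image of $B_m\otimes_CL_n$ in $B_m\otimes_CF$ is the same for all $n\geq m$.
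\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:pro-descent} for $m=1$ says that $\{N_n/IN_n\}_n\rightarrow M_1$ is a pro-isomorphism. For each $a$, the tower $\{I^aN_n/I^{a+1}N_n\}_n$ is a quotient of $\{I^a\otimes_CN_n/IN_n\}_n$, which is pro-isomorphic to a constant tower. So it satisfies the Mittag-Leffler condition. This condition is stable under extensions and $I$ is nilpotent, so $\{IN_n\}_n$ satisfies it as well. Therefore $\varprojlim_nN_n\rightarrow M_1$ is surjective. Choose $F\rightarrow\varprojlim_nN_n$ such that $F\rightarrow M_1$ is surjective, and put $Q_n=\Coker(F\rightarrow N_n)$. Then $\{Q_n/IQ_n\}_n$ is pro-zero, and hence so is $\{Q_n\}_n$ by the nilpotence of $I$. This proves (1).

By (1) and Lemma~\ref{lem:pro-descent}, the map $\{B_m\otimes_CF/L_n\}_{n\geq m}\rightarrow M_m$ is a pro-isomorphism. Its source has surjective transition maps and its target is constant. So its kernel and cokernel have surjective transition maps. A pro-zero tower with surjective transition maps is zero, which proves (2).
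\end{proof}

It remains to show that the decreasing sequence $(L_n)_n$ is stationary. We do this first at each prime and then uniformly.

\begin{lem}\label{lem:local stationary}
For every $\fp\in\Spec C$, the sequence $((L_n)_\fp)_n$ is stationary.
\end{lem}

\begin{proof}
Let $\widehat{C}$ be the completion of $C_\fp$, and put
\[
\widehat{F}=\widehat{C}\otimes_CF,\quad\widehat{L}_n=\widehat{C}\otimes_CL_n,\quad G=\widehat{F}/\textstyle\bigcap_n\widehat{L}_n.
\]
Chevalley's lemma states that, in a finite module over a complete Noetherian local ring, a decreasing sequence of submodules with zero intersection tends to zero for the adic topology. So, for each $a$, the image of $\widehat{L}_n$ in $G$ lies in $\fp^aG$ for $n\gg0$. Fix $m$. By Lemma~\ref{lem:generators}(2), the image of $\widehat{L}_m$ in $B_m\otimes_CG$ is contained in the image of $B_m\otimes_C\widehat{L}_n$ for all $n\geq m$. Hence it lies in $\fp^a(B_m\otimes_CG)$ for all $a$. Since $B_m\otimes_CG$ is a finite $\widehat{C}$-module, this image is zero.

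The map $\widehat{C}\rightarrow\widehat{C}\otimes_CB=\widehat{C}\otimes_RA$ is locally pure by Lemma~\ref{lem:base change}. Applying Lemma~\ref{lem:eventual injectivity} to it and to the ideal generated by $J$, we find that $G\rightarrow B_m\otimes_CG$ is injective for $m\gg0$. For such $m$, we get $\widehat{L}_m=\bigcap_n\widehat{L}_n$. The lemma follows by faithful flatness of $C_\fp\rightarrow\widehat{C}$.
\end{proof}

The crystal property gives $M_n=M_{n+1}/J^nM_{n+1}$. Thus $W\coloneqq\bigoplus_{n\geq0}J^nM_{n+1}$ is a module over the Noetherian ring $\bigoplus_{n\geq0}J^n/J^{n+1}$, and it is finite because it is generated by $M_1$. The associated primes of $W$ over $C$ are the contractions of its associated primes over that ring, so they form a finite set $\Sigma$. Since $L_n=\Ker(F\rightarrow M_n)$, we have an injection
\[
L_n/L_{n+1}\hookrightarrow J^nM_{n+1}\subset W,
\]
and therefore $\Ass(L_n/L_{n+1})\subset\Sigma$. On the other hand, Lemma~\ref{lem:local stationary} shows that, for $n\gg0$, the module $L_n/L_{n+1}$ vanishes at every prime in $\Sigma$. So $L_n=L_{n+1}$ for $n\gg0$. By Lemma~\ref{lem:generators}, the module $N=F/L_n$ for $n\gg0$ has the required properties, and Proposition~\ref{prop:descent} is proved.

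\begin{cor}
Let $X$ be locally of finite type over a field $k$. Restriction to $X_{\mathrm{red}}$ is an equivalence between the categories of coherent modules with stratification relative to $k$.
\end{cor}

\begin{proof}
We may assume that $X=\Spec P/\fa$. By Theorem~\ref{thm:main} and the proof of Lemma~\ref{lem:basic}(1), the category for $X$ is that of finite modules with descent data on the completion of $P^{\otimes_k(\bullet+1)}$ along $X$. This completion depends only on $X_{\mathrm{red}}$.
\end{proof}

\section{Comparison for quasi-coherent crystals}\label{sec:qcoh}

\begin{proof}[Proof of Theorem~\ref{thm:qcoh}]
We use the notation of Set-up~\ref{set-up:affine} and Construction~\ref{construction:Bn}.

Assume (1). We claim that, for every thickening $C$, the map $C\rightarrow B_m$ has a $C$-linear retraction for $m\gg0$. First let $C=P/\fa^n$, and let $\delta$ be as in (1), of order less than $m$. The $C$-linear map
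\[
C\otimes_RA\rightarrow C,\qquad c\otimes a\mapsto c\,\delta(a)
\]
is well defined and sends $1$ to $1$. It kills $J^m$, because $J$ is the image of the ideal of the diagonal in $P\otimes_RP$. This proves the claim for $C$. An arbitrary thickening $C'$ receives a map from such a $C$. Then $C'\rightarrow C'\otimes_CB_m$ has a linear retraction, and its target is a quotient of $C'\otimes_RA$ that is a thickening. So it factors through $B'_{m'}$ for $m'\gg0$, and the claim follows for $C'$.

Take $m$ as in the claim, so that $C\rightarrow B_m$ is pure. Then $B_m\otimes_C-$ reflects isomorphisms, which is hypothesis (a) of Proposition~\ref{prop:criterion}. Descent data for modules along a pure ring map are effective \cite[08WE]{Stacks}. So, for a quasi-coherent crystal $\calM$ on $\Strat(X/S)$, we have $M_m^\bullet=B_m^\bullet\otimes_CN_m$ with $N_m=H^0(M_m^\bullet)$. The retraction shows that $B_m^\bullet\otimes_CN$ is a resolution of $N$ for any $C$-module $N$. Hence $H^i(M_m^\bullet)=0$ for $i>0$. By the crystal property, we also have $M_m^\bullet=B_m^\bullet\otimes_CN_{m+1}$, so $N_{m+1}\rightarrow N_m$ is an isomorphism. This gives hypothesis (b), and (2) and (3) follow.

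Conversely, each of (2) and (3) implies that a global section $s$ of a quasi-coherent crystal vanishes if $j^{-1}s=0$, that is, if its value at $(X,X)$ is zero. Let $D$ be the ring of $R$-linear differential operators of $P$. A left $D$-module $V$ is a $P$-module with stratification \cite[Prop.~2.11]{BO78}. So it defines a quasi-coherent crystal on $\Inf(X/S)$ whose value at $P/\fa^n$ is $V/\fa^nV$, and a $D$-linear map $P\rightarrow V$ defines a global section. Write $\fa=(a_1,\ldots,a_r)$ and take
\[
V\coloneqq(P\oplus D^r)/D\cdot(1,-a_1,\ldots,-a_r),
\]
with $P\rightarrow V$ given by the first summand. The image $v$ of $1$ lies in $\fa V$. Hence the corresponding section vanishes, and $v\in\fa^nV$ for every $n$. In other words, there is $\delta\in D$ such that
\[
(1-\delta(1),\,\delta\circ a_1,\ldots,\delta\circ a_r)\in\fa^n\oplus(\fa^nD)^r.
\]
This operator satisfies (1).
\end{proof}

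\begin{cor}\label{cor:Fpure}
Let $X$ be locally of finite type over a perfect field $k$ of characteristic $p>0$. Assume that $X$ is $F$-pure, meaning that the Frobenius map $\calO_X\rightarrow F_\ast\calO_X$ is locally split. Then Theorem~\ref{thm:qcoh}(2) and (3) hold for $X\rightarrow\Spec k$.
\end{cor}

\begin{proof}
The assertion is local, so let $X=\Spec A$ with $A=P/\fa$. Given $n$, take $p^e\geq n$ and an $A$-linear map $F^e_\ast A\rightarrow A$ sending $1$ to $1$. Since $F^e_\ast P$ is a free $P$-module, this map lifts to $\phi\colon F^e_\ast P\rightarrow P$. We have $\phi(\fa)\subset\fa$ and $\phi(1)\equiv1\pmod{\fa}$. The map $\delta(x)\coloneqq\phi(x)^{p^e}$ is linear over the subring of $p^e$th powers, so it is a $k$-linear differential operator. It satisfies $\delta(\fa)\subset\fa^n$ and $\delta(1)\equiv1\pmod{\fa^n}$.
\end{proof}

\begin{eg}\label{eg:node}
Let $k$ be a field of characteristic zero, $P=k[x_1,\ldots,x_4]$, and $\fa=(g)$ with $g=x_1^2+\cdots+x_4^2$. Consider the $D$-module $V=D\cdot g^{-1}\subset P[g^{-1}]$. It is well known that $g^{-2}\notin V$ (see \cite{ABL05}). Indeed, the Laplacian $\Delta$ satisfies $\Delta(g^{-i})=4i(i-1)g^{-i-1}$. As $\Delta(g^{-1})=0$ and $[\Delta,-]$ is locally nilpotent on $D$, every element of $V$ is killed by a power of $\Delta$, whereas $g^{-2}$ is not. So the horizontal element $1\in V$ lies in $gV$ but not in $g^2V$. It defines a nonzero section on the infinitesimal site that vanishes on the stratifying site. Thus the conditions of Theorem~\ref{thm:qcoh} fail. They hold for the same equation over a perfect field of odd characteristic, where it defines an $F$-pure variety.
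\end{eg}

\begin{eg}\label{eg:cone}
Let $k$ be any algebraically closed field, and let $g\in P=k[x_0,x_1,x_2]$ define a smooth curve $Y\subset\mathbf{P}^2$ of degree at least $4$, with ideal sheaf $\calI$. We show that Theorem~\ref{thm:qcoh}(1) fails for $\fa=(g)$ and $n=2$.

If $\delta$ exists, we may replace it with its homogeneous component of degree zero. It then induces a differential operator $\overline{\delta}\colon\calO_Y\rightarrow\calO_{\mathbf{P}^2}/\calI^2$ with $\overline{\delta}(1)=1$. The tangent bundle $T_Y$ has negative degree, so $Y$ has no global differential operator of positive order. Hence $\overline{\delta}$ is a section of the projection to $\calO_Y$. Locally this projection has a $k$-algebra section $\sigma$, which is a differential operator and is unique up to a derivation. The difference $\overline{\delta}-\sigma\colon\calO_Y\rightarrow\calI/\calI^2$ is a differential operator killing $1$. If its order $r$ were at least $2$, the local symbols would glue to a nonzero section of $T_Y^{\otimes r}\otimes\calI/\calI^2$, a line bundle of negative degree. So $\overline{\delta}-\sigma$ is a derivation, and $\overline{\delta}$ is a $k$-algebra map. The conormal sequence of $Y$ therefore splits, and $T_Y$ is a quotient of the globally generated bundle $T_{\mathbf{P}^2}|_Y$. This is a contradiction.
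\end{eg}

\section{Frobenius and divided powers}\label{sec:Frobenius}

Let $k$ be a perfect field of characteristic $p>0$, and write $F$ for the absolute Frobenius. For a locally Noetherian $k$-scheme $X$, let $\Fdiv(X)$ be the category of sequences $(\calM_e)_{e\geq0}$ of coherent sheaves with isomorphisms $F^\ast\calM_{e+1}\cong\calM_e$. For smooth $X$, Katz identified $\Fdiv(X)$ with the category of coherent modules with stratification \cite[Thm.~1.3]{Gie75}. Theorem~\ref{thm:main} removes the smoothness assumption.

\begin{cor}
For every scheme $X$ locally of finite type over $k$, the category $\Fdiv(X)$ is equivalent to the category of coherent $\calO_X$-modules with stratification relative to $k$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to identify $\Fdiv(X)$ with the category of coherent crystals on $\Inf(X/k)$. This identification is due to Bhatt (cf.~\cite{ES19}), and we recall an argument. For $(U,T)\in\Inf(X/k)$ and $e\gg0$, the morphism $F^e\colon T\rightarrow T$ factors through a morphism $\phi_e\colon T\rightarrow U$. The sheaves $\phi_e^\ast\calM_e$ form a crystal. The same factorization shows that $\Fdiv(T)\rightarrow\Fdiv(U)$ is an equivalence.

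To see that the resulting functor is an equivalence, let $X=\Spec P/\fa$ with $P=k[x_1,\ldots,x_r]$, and let $\widehat{P}$ be the $\fa$-adic completion. By the preceding sentence, $\Fdiv(X)=\varprojlim_n\Fdiv(P/\fa^n)=\Fdiv(\widehat{P})$. The map $F^e\colon\widehat{P}\rightarrow\widehat{P}$ is finite free, and the tensor square of its target over its source is $\widehat{P}[\xi_1,\ldots,\xi_r]/(\xi_1^{p^e},\ldots,\xi_r^{p^e})$, where $\xi_i=1\otimes x_i-x_i\otimes1$. By faithfully flat descent and passage to the limit over $e$, an object of $\Fdiv(\widehat{P})$ is a finite $\widehat{P}$-module with a descent datum over $\widehat{P}[[\xi_1,\ldots,\xi_r]]$. This ring is the completion of $P\otimes_kP$ along $X$, so such objects are exactly the coherent crystals.
\end{proof}

We end by noting that Theorem~\ref{thm:main} does not carry over to the crystalline site, even for the structure sheaf over a field.

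\begin{eg}
Let $A=k[x]/(x^p)$. The PD-envelope of $(x^p)\subset k[x]$ is $k[x]\langle y\rangle/(y-x^p)$, which is free over the PD-polynomial algebra $k\langle y\rangle$. The divided powers $y^{[n]}$ are linearly independent, and they are horizontal because $d(x^p)=0$. By \cite[Thm.~7.1]{BO78}, the zeroth crystalline cohomology of $\Spec A$ over $k$ is infinite-dimensional. In contrast, on the PD-thickenings that locally retract onto $\Spec A$, a global section of the structure sheaf is determined by its value in the finite-dimensional algebra $A$.
\end{eg}

\end{document}
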